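\documentclass{amsart}

\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\Sq}{Sq}
\def\A{\mathcal A}
\def\F{\mathbf F}
\def\Z{\mathbf Z}
\def\nil{\mathfrak n}

\title{The conjugation equation for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We solve the conjugation equation for every compact Lie group and every
  real representation: once the Euler class is inverted, it is given by an
  explicit formula in Steenrod squares and Stiefel--Whitney classes.
  This extends results of Franz--Puppe for~$\Z/2$ and of
  Kryazhev--Kuznetsov--Popelensky for the Klein four-group.
  The formula holds for individual classes, under a divisibility condition
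  that is weaker than being a conjugation space. For involutions we remove
  this condition as well and bound the error optimally. At odd primes we prove
  an analogue for elementary abelian groups and show that it does not extend
  to all groups.
\end{abstract}

\maketitle

\section{Statement of the results}
\noindent
Let $G$ be a compact Lie group acting on a space~$X$ with fixed point
set~$Y$, and let $U$ be a real representation of~$G$ of dimension~$k\ge1$.
Put $q=k+1$. Unless stated otherwise, coefficients are in~$\F_2$.
We write $w_j\in H^j(BG)$ for the Stiefel--Whitney classes of~$U$,
with $w_0=1$ and $w_j=0$ for~$j<0$, and we assume that the Euler
class~$e=w_k$ is not nilpotent. Let $B$ be the image of~$H^*(BG)$
in~$H^*(BG)[e^{-1}]$. Thus $B=H^*(BG)$ if $e$ is not a zero divisor.
Restriction to~$Y$ gives maps
$$
  r\colon H^*(X)\to H^*(Y)
  \qquad\text{and}\qquad
  r_G\colon H_G^*(X)\to H^*(Y)\otimes B.
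$$
The \emph{level} of an element of~$H^*(Y)\otimes B$ is the least~$m$ for which
its component in~$H^m(Y)\otimes B$ is non-zero. That component is
its \emph{leading term}.

We call $X$ a \emph{conjugation space of type~$U$} if $H^*(X)$ vanishes
in degrees not divisible by~$q$ and there are additive
isomorphisms~$\kappa\colon H^{qn}(X)\to H^n(Y)$ and an additive,
degree-preserving section~$\sigma$ of~$H_G^*(X)\to H^*(X)$ satisfying the
\emph{conjugation equation}
$$
  r_G(\sigma(x))=\kappa(x)\,e^n+(\text{terms of level${}>n$}),
  \qquad x\in H^{qn}(X).
$$
For the sign representation of~$\Z/2$ these are the conjugation spaces
of Hausmann--Holm--Puppe~\cite{HHP}. Of this whole structure our main theorem
keeps only one consequence, the following condition.
\begin{itemize}
\item[$(D_n)$] If an element of the image of~$r_G$ has level~$m>n$,
  then its leading term is divisible by~$e^m$.
\end{itemize}

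Let $\Sq^I$, $I=(i_1,i_2,\ldots)$, be the Milnor basis of the Steenrod
algebra~$\A$. For~$y\in H^n(Y)$ we set
\begin{equation}\label{Phi}
  \Phi(y)=\sum_{i_1+i_2+\cdots\le n}\Sq^I(y)\;e^{\,n-i_1-i_2-\cdots}\,
    w_{q-2}^{i_1}\,w_{q-4}^{i_2}\,w_{q-8}^{i_3}\cdots.
\end{equation}

\begin{theorem}\label{main}
  Let $X$ satisfy~$(D_n)$, and let $x\in H_G^{qn}(X)$ be such that
  $r_G(x)$ has leading term~$y\,e^n$, where $y\in H^n(Y)$. Then
  $$
    r_G(x)=\Phi(y).
  $$
  Moreover, if $\Sq^j(y)\ne0$ for some~$j>0$, then $q$ is a power of~$2$,
  and $w_i$ is nilpotent in~$B$ whenever $q-i$ is not a power of~$2$.
\end{theorem}

\begin{corollary}\label{conj}
  Let $X$ be a conjugation space of type~$U$. Then for all homogeneous
  $x\in H^*(X)$ and all~$j\ge0$,
  $$
    r_G(\sigma(x))=\Phi(\kappa(x)),\qquad
    r(x)=\kappa(x)^q,\qquad
    \kappa(\Sq^{qj}(x))=\Sq^j(\kappa(x)).
  $$
\end{corollary}

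For the sign representation of~$\Z/2$ we have $B=\F_2[u]$, $e=u$ and
$\Phi(y)=\sum_i\Sq^i(y)\,u^{n-i}$, and the corollary consists of the three
results of Franz and Puppe~\cite{FP}. For this group we can do without any
hypothesis on~$X$. Denote by~$\A[u]$ the algebra of
operations~$\sum_j u^j\theta_j$ with $\theta_j\in\A$, and by $Q_s$ the Milnor
primitive of degree~$2^{s+1}-1$.

\begin{theorem}\label{involution}
  Let $G=\Z/2$ and~$l\ge0$. There are operations~$T_0$,~$T_1$,~\ldots\
  in~$\A[u]$, with $T_s\equiv Q_s$ modulo~$u$, that have the following property.
  Let $X$ be any $G$-space and $x\in H_G^{n+l}(X)$ a class such that $r_G(x)$ has
  leading term~$y\,u^l$. Then
  $$
    r_G(x)=\sum_{i\ge0}\Sq^i(y)\,u^{l-i}
  $$
  if and only if $r_G(T_sx)=0$ for all~$s$. If the difference of the two sides has
  leading term~$y'u^{l-i}$, and $2^s$ is the largest power of~$2$ dividing~$i$,
  then $r_G(T_sx)$ has leading term
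  $$
    y'\,u^{\,l-i+2^{s+1}-1}.
  $$
  This exponent is optimal: for every~$i\ge1$ there is an example in which no
  leading term of level~$n+i$ in the image of~$r_G$ has a smaller one.
\end{theorem}

Finally, let $p$ be an odd prime, $G=(\Z/p)^d$ and $q=p^d$, and take coefficients
in~$\F_p$. Then $B=H^*(BG)$ is the tensor product of the exterior algebra on
classes~$v_1$,~\ldots,~$v_d$ of degree~$1$ and the polynomial algebra~$R$ on their
Bocksteins~$u_1$,~\ldots,~$u_d$. Put $\Delta=\det(u_i^{p^{j-1}})$ and
$e=\Delta^{(p-1)/2}$. Up to sign, $e$ is the Euler class of the reduced regular
representation. With $a$ running through the non-zero linear forms in the~$u_i$,
write
$$
  z\prod_a(1-z/a)=z+f_1z^p+\cdots+f_dz^{p^d},
  \qquad
  \Phi(y)=e^n\sum_I P^I(y)\,f_1^{i_1}\cdots f_d^{i_d},
$$
where $y\in H^n(Y)$ and the $P^I$, $I=(i_1,\ldots,i_d)$, are Milnor's reduced powers.

\begin{theorem}\label{odd}
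  In this situation, let $X$ satisfy~$(D_n)$, and let $x\in H_G^{qn}(X)$ be such
  that $r_G(x)$ has leading term~$y\,e^n$. Then
  $$
    r_G(x)=\Delta^{-1}\,Q_{d-1}\cdots Q_1Q_0\bigl(v_1\cdots v_d\,\Phi(y)\bigr).
  $$
\end{theorem}

\section{Proofs}
\noindent
We use the following standard consequences of Milnor's description of the dual
of~$\A$~\cite{Milnor}.

\begin{fact}\label{milnor}
  Let $M$ be an unstable $\A$-module and $C$ a commutative $\F_2$-algebra.
  For an additive polynomial $g(z)=z+g_1z^2+g_2z^4+\cdots$ over~$C$, let $S_g$ be
  the $C$-linear endomorphism~$\sum_Ig^I\Sq^I$ of~$M\otimes C$,
  where $g^I=g_1^{i_1}g_2^{i_2}\cdots$.
  \begin{enumerate}
  \item[(a)] $\Sq^I$ vanishes on~$M^n$ if $i_1+i_2+\cdots>n$,
    and $S_gS_h=S_{h\circ g}$.
  \item[(b)] If $M$ is the cohomology of a space, then $S_g$ is multiplicative,
    and $S_g(u)=g(u)$ for~$u\in M^1$. If the only non-zero entry of~$I$
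    is~$i_d=n$, then $\Sq^I(y)=y^{2^d}$ for~$y\in M^n$.
  \item[(c)] The linear map~$V\colon\A\to\A$ sending $\Sq^{2I}$ to~$\Sq^I$ and the
    other basis elements to~$0$ is multiplicative. Its kernel is the left ideal
    generated by the~$Q_j$, and the kernel of~$V^s$ is the two-sided ideal
    generated by the~$\Sq^{2^j}$ with~$j<s$.
  \end{enumerate}
\end{fact}

Let $\Sq_t=\sum_jt^j\Sq^j$, which is $S_g$ for~$g(z)=z+tz^2$. Put
$$
  F(z)=z^q+w_1z^{q-1}+\cdots+w_kz,\qquad
  \omega=t^qF(1/t)=1+w_1t+\cdots+w_kt^k.
$$
Since $\Sq_t(e)=e\,\omega$, the Steenrod squares extend to~$B[e^{-1}]$, and $B$ is an
unstable subalgebra. A tilde on a polynomial will mean that $\Sq_t$ has been applied
to its coefficients. By the splitting principle we may compute as if
$F(z)=\prod_{i=0}^k(z+a_i)$ with $a_0=0$ and $a_1$,~\ldots,~$a_k$ of degree~$1$.
This gives
\begin{equation}\label{wu}
  \tilde F(z+tz^2)=F(z)\cdot t^qF(z+1/t).
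\end{equation}
Let $f(z)$ be the sum of those terms of~$F(z)/e$ whose exponent is a power of~$2$.
Then \eqref{Phi} reads $\Phi(y)=e^nS_f(y)$, and this makes sense in any unstable module.

Write $\nil_s$ for the ideal of elements whose $2^s$-th power is zero. We say that
$F$ is \emph{$s$-additive} if $F(z+z')\equiv F(z)+F(z')$ modulo~$\nil_s$.
Equivalently, $w_i\in\nil_s$ whenever $q-i$ is not a power of~$2$. An unstable
module~$N$ is \emph{tame} if $F$ is $s$-additive for every~$s$ such that
$\Sq^{2^s}$ acts non-trivially on~$N$.

\begin{lemma}\label{action}
  If $N$ is tame and $y\in N^n$, then
  $$
    \Sq_t(\Phi(y))=\sum_{j\ge0}t^{qj}\,\omega^{n-j}\,\Phi(\Sq^j(y)).
  $$
  Any $B$-submodule of~$N\otimes B$ that is stable under~$\A$ and
  contains~$\Phi(y)$ also contains $\Phi(y')$ for all homogeneous~$y'\in\A y$.
\end{lemma}

\begin{proof}
  If $\A$ acts trivially on~$N$, then $\Phi(y)=y\,e^n$ and the formula is clear.
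  Otherwise let $s$ be minimal such that $\Sq^{2^s}$ acts non-trivially.
  By Fact~\ref{milnor}\,(c), an operator~$S_h$ on~$N$ depends only on the
  coefficients of~$h$ modulo~$\nil_s$. Modulo this ideal we have $F\equiv ef$,
  $\tilde F\equiv e\omega\tilde f$ and $t^qF(z+1/t)\equiv t^qF(z)+\omega$.
  Hence \eqref{wu} says that $\tilde f\circ g\equiv h\circ f$, where
  $g(z)=z+tz^2$ and $h(z)=z+t^qe\,\omega^{-1}z^2$. Therefore
  $$
    \Sq_t(S_f\,y)=S_gS_{\tilde f}\,y=S_fS_h\,y
    =\sum_j(t^qe\,\omega^{-1})^j\,S_f(\Sq^j(y)).
  $$
  Multiplying by~$\Sq_t(e^n)=e^n\omega^n$ gives the formula.

  It shows that $\Sq^{qj}(\Phi(y))-\Phi(\Sq^j(y))$ is a $B$-linear combination of
  the~$\Phi(\Sq^i(y))$ with~$i<j$. By induction on~$j$, the submodule contains
  all~$\Phi(\Sq^j(y))$. The second claim follows by iteration.
\end{proof}

The next lemma is the key step. It rests on the instability of~$B$.

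\begin{lemma}\label{poles}
  Let $\psi\in B[e^{-1}]$ be of degree~$-j<0$, let $c\in\F_2$, and assume that
  $$
    c\,t^j+\Sq_t(\psi)-\psi\in e^jB[[t]].
  $$
  If $c=0$, then $\psi=0$. If $c=1$ and $j=2^s$, then $F$ is $s$-additive.
\end{lemma}

\begin{proof}
  Suppose that $e^\nu\psi\in B$. This element has degree less than~$\nu k$,
  so $\Sq^{\nu k}$ kills it. In other words, the coefficient of~$t^{\nu k}$
  in~$\omega^\nu\Sq_t(\psi)$ is zero. The coefficient of~$t^{\nu k}$
  in~$\omega^\nu$ is~$e^\nu$, so the assumption gives
  \begin{equation}\label{descent}
    e^\nu\psi+c\cdot(\text{coefficient of~$t^{\nu k-j}$ in~$\omega^\nu$})\in e^jB.
  \end{equation}
  If $c=0$ and $\nu>0$, this implies $e^{\nu-1}\psi\in B$. Hence $\psi\in B$, and
  $\psi=0$ because its degree is negative.

  Now let $c=1$ and $j=2^s$, and take $\nu=lj$ with $l\ge1$ as small as possible.
  The coefficient in~\eqref{descent} is $(l\,e^{l-1}w_{k-1})^j$. For~$l\ge2$ it lies
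  in~$e^jB$, whence $e^{\nu-j}\psi\in B$, contrary to the choice of~$l$.
  So $l=1$, and $e^j\psi+w_{k-1}^j$ lies in~$e^jB$. Its degree is less than that
  of~$e^j$, so it vanishes. Thus $\psi=\varphi^j$ with
  $\varphi=w_{k-1}/e=\sum_{i\ge1}1/a_i$.

  From $\Sq_t(1/a_i)=1/a_i+t/(1+ta_i)$ we get
  $$
    t+\Sq_t(\varphi)-\varphi=\sum_{i=0}^k\frac t{1+ta_i}=\frac{t^qF'(1/t)}\omega.
  $$
  By assumption the $j$-th power of this series lies in~$e^jB[[t]]$. Hence the $j$-th
  power of each coefficient of~$F'$ lies in~$e^jB$. Except for the constant
  term~$e$, these coefficients have degree less than~$k$, so $F'\equiv e$
  modulo~$\nil_s$. Differentiating \eqref{wu} with respect to~$z$ now yields
  $$
    e\,\omega\equiv e\,t^q\bigl(F(z+1/t)+F(z)\bigr).
  $$
  Since $\omega=t^qF(1/t)$, this says that $F$ is $s$-additive.
\end{proof}

\begin{proposition}\label{rigid}
  Let $M$ be an unstable module and $W\subset M\otimes B$ a graded $B$-submodule
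  stable under~$\A$, all of whose leading terms of level~$m>n$ are divisible
  by~$e^m$. Let $\xi\in W$ be homogeneous with leading term~$y\,e^n$,
  where $y\in M^n$. Then $N=\A y$ is tame and $\xi=\Phi(y)$.
\end{proposition}

\begin{proof}
  The hypotheses pass to the quotients~$M/M^{>m}$, $m\ge n$, and it is enough to
  prove the conclusions for each of them. So we assume $M^{>m}=0$ and use induction
  on~$m$, the case~$m=n$ being trivial. For~$m>n$ the inductive hypothesis says that
  $N/N^m$ is tame and that $\xi\equiv\Phi(y)$ modulo~$M^m\otimes B$.
  By Lemma~\ref{action}, for every~$y'\in N^{n'}$ there is a~$\xi'\in W$ of
  degree~$qn'$ with
  \begin{equation}\label{approx}
    \xi'\equiv\Phi(y')\pmod{M^m\otimes B}.
  \end{equation}

  We first show that $N$ is tame. Suppose that $j>0$ is minimal such that $\Sq^j$
  acts non-trivially on~$N$. Then $j=2^s$ for some~$s$, and it suffices to show
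  that $F$ is $s$-additive. Choose $y'\in N^{n'}$ with $\Sq^j(y')\ne0$,
  so that $n'+j\le m$. All operations of positive degree less than~$j$ kill~$y'$.
  Hence \eqref{approx} gives
  $$
    \xi'=e^{n'}(y'+\psi+\text{terms of level${}>n'+j$}),
    \qquad \psi\in M^{n'+j}\otimes B[e^{-1}],
  $$
  where the second tensor factor of~$\psi$ has degree~$-j$. The coefficients of the
  power series $\omega^{-n'}\Sq_t(\xi')-\xi'$ lie in~$W$ and have level at
  least~$n'+j$. Its component of level~$n'+j$ is
  $$
    e^{n'}\bigl(t^j\Sq^j(y')+(1\otimes\Sq_t)(\psi)-\psi\bigr),
  $$
  which is therefore divisible by~$e^{n'+j}$. Apply a linear form on~$M^{n'+j}$ that
  is~$1$ on~$\Sq^j(y')$. Lemma~\ref{poles} with~$c=1$ shows that $F$ is $s$-additive.

  Now put $W^+=W+M^m\otimes e^mB$. By hypothesis, $W^+$ meets $M^m\otimes B$
  in~$M^m\otimes e^mB$. We prove by descending induction on~$n'$ that
  $\Phi(y')\in W^+$ for all~$y'\in N^{n'}$. For~$n'=m$ this holds because
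  $\Phi(y')=y'e^m$. For~$n'<m$ take any~$\xi'$ as in~\eqref{approx} and write
  $\xi'=\Phi(y')+e^{n'}\psi$. Here $\psi\in M^m\otimes B[e^{-1}]$, and its second
  tensor factor has degree~$n'-m$. Since $N$ is tame, Lemma~\ref{action} and the
  descending induction show that $\omega^{-n'}\Sq_t(\Phi(y'))-\Phi(y')$ has
  coefficients in~$W^+$. So does $\omega^{-n'}\Sq_t(\xi')-\xi'$, and hence so does
  the difference~$e^{n'}(\Sq_t(\psi)-\psi)$. Consequently,
  $$
    \Sq_t(\psi)-\psi\in\bigl(M^m\otimes e^{m-n'}B\bigr)[[t]].
  $$
  As $\A$ acts trivially on~$M^m$, Lemma~\ref{poles} with~$c=0$ applies to each
  coordinate of~$\psi$ and gives $\psi=0$. Thus $\Phi(y')=\xi'\in W$.
  At the last step we may take $y'=y$ and $\xi'=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Apply Proposition~\ref{rigid} to the image of~$r_G$. If $\A$ acts non-trivially
  on~$y$, then $F$ is $s$-additive for some~$s$. This gives the claim about
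  the~$w_i$, and for~$i=0$ the claim about~$q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
  Let $(x_\alpha)$ be a homogeneous basis of~$H^*(X)$. By the Leray--Hirsch theorem,
  the~$\sigma(x_\alpha)$ form a basis of~$H_G^*(X)$ over~$H^*(BG)$. The leading term
  of a non-trivial $B$-linear combination $\sum b_\alpha\,r_G(\sigma(x_\alpha))$ is
  $\sum b_\alpha\kappa(x_\alpha)\,e^m$, summed over those~$x_\alpha$ of least
  degree~$qm$ for which $b_\alpha\ne0$. So $(D_n)$ holds for all~$n$, and the first
  formula follows. We also see that the image~$W$ of~$r_G$ is a free $B$-module with
  basis~$\Phi(\kappa(x_\alpha))$.

  Let $x\in H^{qn}(X)$. The class~$r(x)$ is the reduction of~$\Phi(\kappa(x))$
  modulo~$B^{>0}$. For~$n=0$ it is $\kappa(x)=\kappa(x)^q$, so let $n>0$.
  If $q=2^d$, only the term with $i_d=n$ survives in~\eqref{Phi}, and it
  equals~$\kappa(x)^q$. If $q$ is not a power of~$2$, no term survives,
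  and $\kappa(x)^2=\Sq^n(\kappa(x))=0$ by Theorem~\ref{main}.

  Finally, $\sigma(\Sq^{qj}(x))-\Sq^{qj}(\sigma(x))$ restricts to zero in~$H^*(X)$,
  so it lies in $H^{>0}(BG)\,H_G^*(X)$. Since $\A\kappa(x)$ is tame,
  Lemma~\ref{action} gives
  $$
    \Phi(\kappa(\Sq^{qj}(x)))\equiv\Sq^{qj}(\Phi(\kappa(x)))
    \equiv\Phi(\Sq^j(\kappa(x)))\pmod{B^{>0}\,W}.
  $$
  The third formula follows because $\Phi$ induces an isomorphism
  $H^*(Y)\to W/B^{>0}\,W$.
\end{proof}

Our examples come from the following construction, which works at any prime.

\begin{lemma}\label{realise}
  Let $G\ne1$ be finite, $Y$ a CW~complex and $\xi\in H^h(Y\times BG)$, $h>0$.
  There is a $G$-space~$X$ with fixed point set~$Y$ such that the image
  of~$H_G^*(X)$ in~$H^*(Y\times BG)$ is the $H^*(BG)$-algebra generated by the
  Steenrod operations on~$\xi$.
\end{lemma}

\begin{proof}
  Represent $\xi$ by a map from~$Y\times BG$ to an Eilenberg--Mac\,Lane space~$K$.
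  Together with the projection to~$EG$ it gives a $G$-map $Y\times EG\to K\times EG$.
  Let $X$ be the double mapping cylinder of $Y\leftarrow Y\times EG\to K\times EG$.
  The action is free outside~$Y$, and the inclusion of~$K\times EG$ is a
  non-equivariant homotopy equivalence. So $H_G^*(X)=H^*(K)\otimes H^*(BG)$, and the
  fundamental class of~$K$ restricts to~$\xi$. The Steenrod operations on the
  fundamental class generate the algebra~$H^*(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{involution}]
  Here $f(z)=z+z^2/u$, and we abbreviate $S_f$ to~$S$, so that
  $S(y)=\sum_i\Sq^i(y)\,u^{-i}$. Put $\hat u=(1+t)u$, $\hat f(z)=z+z^2/\hat u$ and
  $$
    g(z)=z+\sum_{j\ge1}t^{2^{j-1}}\,\hat u^{\,1-2^j}z^{2^j}.
  $$
  Modulo any power of~$t$ this is a polynomial. The sum $g+g^2/\hat u$ telescopes
  to $z+(1+t)z^2/\hat u$, that is, $\hat f\circ g=f$. In particular, $g(u)$ is a
  non-zero root of~$\hat f$, so $g(u)=\hat u$.

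  Consider the multiplicative operation $\Theta=\sum_Ig^I\Sq^I$
  on~$H^*(Y)[u^{\pm1}]$, where $\Sq^I$ acts on~$u$ as well. It sends $u$ to~$\hat u$
  and $S(y)$ to $S_gS_{\hat f}\,y=S(y)$. Hence
  \begin{equation}\label{eigen}
    \Theta(u^jS(y))=(1+t)^j\,u^jS(y)
    \qquad\text{for all $y\in H^*(Y)$ and $j\in\Z$.}
  \end{equation}
  Define $T_s$ as $u^{2^{s+1}-1}$ times the coefficient of~$t^{2^s}$
  in~$(1+t)^{-l}\,\Theta$. We have $g^I=t^a\hat u^{-b}$ with $a=\sum_ji_j2^{j-1}$ and
  $b=2a-\sum_ji_j$. If $a\le2^s$, then $b\le2^{s+1}-1$, with equality only
  for~$\Sq^I=Q_s$. Thus $T_s\in\A[u]$ and $T_s\equiv Q_s$ modulo~$u$.
  By~\eqref{eigen},
  \begin{equation}\label{T}
    T_s\bigl(u^{l-i}S(y)\bigr)=\binom{-i}{2^s}\,u^{\,l-i+2^{s+1}-1}\,S(y).
  \end{equation}
  The binomial coefficient is even if $2^{s+1}$ divides~$i$, in particular
  for~$i=0$, and it is odd if $2^s$ is the largest power of~$2$ dividing~$i$.
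  So $r_G(T_sx)=0$ for all~$s$ if $r_G(x)=u^lS(y)$. Otherwise
  $$
    r_G(x)=u^lS(y)+u^{l-i}S(y')+(\text{terms of level${}>n+i$}).
  $$
  As $T_s$ does not lower the level, \eqref{T} gives the stated leading term.

  For optimality take $l=n>i$ and $Y=K(\F_2,n)\vee S^{n+i}$, with fundamental
  classes~$y$ and~$y'$. Apply Lemma~\ref{realise} to $\xi=\Phi(y)+y'u^{n-i}$.
  Products of the classes in~$\A\xi$ have level at least~$2n>n+i$. So every leading
  term of level~$n+i$ is made up of leading terms of elements~$D\xi$ with
  $D\in\A[u]$ homogeneous, and the exponent of~$u$ there is $n-i+\deg D$.
  We must show that $D\xi$ cannot have level~$n+i$ if $\deg D<2^{s+1}-1$.

  Let $\Lambda$ be the $\F_2[u]$-module spanned by~$\Phi(\A y)$. It is free, and
  it is stable under~$\A$ by Lemma~\ref{action}. Since $\deg D<2i$, the
  element~$D\Phi(y)\in\Lambda$ is either zero or of level less than~$n+i$.
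  So we may assume $D\Phi(y)=0$. We claim that then $D$ lies in the left ideal
  generated by $T_0$,~\ldots,~$T_{s-1}$. These operations kill~$\xi$ by~\eqref{T},
  so the claim implies $D\xi=0$ and finishes the proof.

  Write $D\equiv\theta$ modulo~$u$ with~$\theta\in\A$. Lemma~\ref{action} gives
  $\theta\,\Phi(y)\equiv\Phi(V(\theta)y)$ modulo~$u\Lambda$. Hence $V(\theta)y=0$,
  and $V(\theta)=0$ because its degree is less than~$n$. By Fact~\ref{milnor}\,(c),
  $\theta=\sum_{j<s}\theta_jQ_j$. Thus $D-\sum_{j<s}\theta_jT_j=uD'$ for
  some~$D'\in\A[u]$ with $D'\Phi(y)=0$, and the claim follows by induction
  on~$\deg D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
  Fact~\ref{milnor}\,(a) has an analogue for the~$P^I$ and polynomials
  $z+g_1z^p+g_2z^{p^2}+\cdots$, with $P^I$ vanishing in degrees less
  than~$2(i_1+i_2+\cdots)$. Let $P_t=\sum_jt^jP^j$ and $g(z)=z+tz^p$.
  Since $\Delta$ is a product of linear forms, $\gamma=P_t(e)/e$ lies
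  in~$1+tR[t]$. We begin with the counterparts of Lemmas \ref{action}
  and~\ref{poles}.

  Let $F(z)=z\prod_a(z-a)=cf(z)$, where $c=\pm e^2$ and $f(z)=z+f_1z^p+\cdots$.
  The additive polynomial~$\tilde F\circ g-t^qF^p$ has degree at most~$q$ and
  vanishes on all linear forms, so it is a multiple of~$F$. Comparing linear
  terms, we find that it is~$\gamma^2F$. Hence $\tilde f\circ g=h\circ f$ with
  $h(z)=z+t^qe^{2(p-1)}\gamma^{-2}z^p$. As in Lemma~\ref{action} we obtain, for
  every~$y$ of degree~$n$,
  \begin{equation}\label{odd-action}
    P_t(\Phi(y))=\sum_{j\ge0}t^{qj}\,\gamma^{n-2j}\,\Phi(P^j(y)).
  \end{equation}

  Next we show that an element~$\psi\in R[e^{-1}]$ of degree~$-j<0$ with
  $P_t(\psi)-\psi\in e^jR[[t]]$ is zero. If $\psi=\varphi^p$, then $\varphi$ satisfies
  the same condition with $j/p$ in place of~$j$, because $R$ is factorial. So if there
  is a counterexample, there is one that is not a $p$-th power. Its degree is even,
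  so $j\ge2$. The Milnor basis element~$D_i$ whose only non-zero entry is a~$1$
  in position~$i$ is a derivation with $D_i(a)=a^{p^i}$ for linear forms~$a$.
  It is a polynomial in the reduced powers, so $D_i(\psi)\in e^jR$.
  For~$1\le i\le d$ the degree of~$D_i(\psi)$ is less than $2(q-1)\le\deg e^j$,
  whence $D_i(\psi)=0$. Since $\det(D_i(u_h))=\Delta^p\ne0$, all partial derivatives
  of~$\psi$ vanish. So $\psi$ is a $p$-th power, a contradiction.

  Given these two statements, the proof of Proposition~\ref{rigid} applies to
  $R$-submodules of~$H^*(Y)\otimes R$ stable under the reduced powers, with $\gamma$
  in place of~$\omega$. The step about tameness is omitted,
  as \eqref{odd-action} holds unconditionally.

  Let $W$ be the image of~$r_G$, let $v=v_1\cdots v_d$, and denote reduction modulo
  $v_1$,~\ldots,~$v_d$ by a bar. Then $\overline W$ is stable under the reduced
  powers. Because $v\bar\eta=v\eta\in W$ for all~$\eta\in W$, its leading terms of
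  level~$m>n$ are divisible by~$e^m$. So $\xi=r_G(x)$ satisfies $\bar\xi=\Phi(y)$.

  Let $j<d$. If $Q_j(\xi)$ were non-zero, it would have level~$m>n$, since
  $Q_j(e)=0$. By~$(D_n)$ its degree would be at least $qm\ge qn+q$. But its degree is
  $qn+2p^j-1<qn+q$. Hence $Q_j(\xi)=0$. The~$Q_j$ are derivations with
  $Q_j(v_i)=u_i^{p^j}$, so
  $$
    Q_{d-1}\cdots Q_0(v\,\Phi(y))=Q_{d-1}\cdots Q_0(v\,\xi)
    =Q_{d-1}\cdots Q_0(v)\,\xi=\Delta\,\xi.
    \qedhere
  $$
\end{proof}

\section{Remarks}
\noindent
For classes of real algebraic cycles, the formula in Theorem~\ref{involution} goes
back to Kahn and Krasnov, see \cite{Krasnov} and \cite[Theorem~1.18]{BW}.
Franz and Puppe~\cite{FP} proved it for conjugation spaces. The idea of applying
Steenrod squares to the conjugation equation and comparing coefficients is theirs.
Pitsch--Ricka--Scherer~\cite{PRS} gave another proof by equivariant stable homotopy
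theory. In Kalinin's effective spaces, which include conjugation spaces, the shape of
the formula is part of the definition, see~\cite[\S2]{KR}.

The closest earlier result for other groups is due to Kryazhev, Kuznetsov and
Popelensky~\cite{KKP}; we follow the account in~\cite[\S4]{GKP}. They determine the
conjugation equation in terms of the Milnor basis for the reduced regular
representation of~$(\Z/2)^2$, which is the first formula of Corollary~\ref{conj}
in that case. Ghosh--Kumar--Pande~\cite{GKP} prove a purity theorem for these spaces
and name elementary abelian $2$-groups of higher rank as a direction for further work.
Feh\'er and Matszangosz~\cite{FM} study a variant of the conjugation equation
for $U(1)$ and~$Sp(1)$ with rational coefficients.

For the reduced regular representation of~$(\Z/2)^d$, the map~$\Phi$ is Steenrod's
iterated total square. Its expansion in the Milnor basis is due to M\`ui~\cite{Mui},
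who also treats odd primes. In this case Lemma~\ref{action} describes the known
$\A$-action on the Singer construction, see~\cite{LZ}, whose relevance to conjugation
spaces was pointed out by Lannes~\cite[\S7.4]{PRS}. The use of instability in
localised equivariant cohomology goes back to Dwyer and Wilkerson~\cite{DW}.

The second half of Theorem~\ref{main} explains why regular representations occur.
Let $G$ be an elementary abelian $2$-group, and suppose that some~$\Sq^j$, $j>0$,
acts non-trivially on the fixed point set of a conjugation space of type~$U$.
Then $F$ is additive and $F'=e\ne0$, so the roots of~$F$ are distinct and form a group.
Hence $U$ is the reduced regular representation of a quotient of~$G$.

A connected example is given by the automorphism group~$G_2$ of the octonions.
The Cayley plane is a conjugation space whose type is the representation on the
imaginary octonions, and its fixed point set is the real projective plane.
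The generator~$y$ in degree~$1$ has $\Phi(y)=w_7\,y+w_6\,y^2$.

We do not determine the part of the conjugation equation that is killed by a power
of~$e$, and at odd primes we treat only regular representations of elementary
abelian groups. The following example shows that $(D_n)$ is sharp, and that there is
no odd-primary version of Theorem~\ref{main} for arbitrary groups.

\begin{example}\rm
  Let $Y=S^n\vee S^{n+1}$, $n\ge1$, with generators $y$ and~$y'$. All Steenrod
  operations of positive degree vanish on~$H^*(Y)$, and so do all products of classes
  of positive degree.

  For~$G=\Z/2$ apply Lemma~\ref{realise} to $\xi=y\,u^n+y'u^{n-1}$. The image
  of~$r_G$ is spanned over~$\F_2[u]$ by $1$,~$\xi$ and~$y'u^n$, and $\xi\ne\Phi(y)$.
  So $e^m$ cannot be replaced by~$e^{m-1}$ in~$(D_n)$.

  Now let $p$ be odd and $G=\Z/p^2$. Then $H^*(BG;\F_p)$ is generated by an exterior
  class~$v$ of degree~$1$ and a polynomial class~$u$ of degree~$2$, and the Bockstein
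  vanishes on both. Let $e=u^{(p-1)/2}$, the Euler class of a sum of faithful
  characters. Apply Lemma~\ref{realise} to $\xi=e^n(y+y'v\,u^{-1})$. The image
  of~$r_G$ is spanned over~$H^*(BG)$ by $1$,~$\xi$ and~$e^ny'v\,u^{p-2}$.
  Since $p-2\ge(p-1)/2$, condition~$(D_n)$ holds. The leading term of~$\xi$
  is~$y\,e^n$, but its next term involves~$y'$, which cannot be obtained from~$y$
  by Steenrod operations.
\end{example}

\end{document}
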